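\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\F}{\mathbb{F}} \newcommand{\E}{\mathcal{E}}
\newcommand{\la}{\langle} \newcommand{\ra}{\rangle}
\newcommand{\Tr}{\mathrm{Tr}} \newcommand{\tr}{\mathrm{tr}}
\newcommand{\GaL}{\mathrm{\Gamma L}} \newcommand{\AGaL}{\mathrm{A\Gamma L}}
\newcommand{\SL}{\mathrm{SL}} \newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SU}{\mathrm{SU}} \newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Alt}{\mathrm{Alt}} \newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}} \newcommand{\Sy}{\mathrm{S}}
\newcommand{\tL}{\mathbf{L}} \newcommand{\tU}{\mathbf{U}}
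\newcommand{\tP}{\mathbf{O}^+} \newcommand{\tO}{\mathbf{O}^\circ}
\newcommand{\tS}{\mathbf{S}}
\newcommand{\oG}{\overline{G}} \newcommand{\oK}{\overline{K}}

\begin{document}
\title[Factorizations with a solvable factor]{Determining both factors in factorizations of almost simple groups with a solvable factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Apart from a known finite set of socles, we determine all triples $(G,H,K)$ such that $G=HK$ is a factorization of an almost simple group with $H$ solvable. This strengthens the classification, by Feng, Li, Li, Wang, Xia and Zou, of the subgroups $H$ that occur for some $K$. We deduce a necessary and sufficient condition for such a factorization of a classical group to be exact, and one for a primitive group to have a solvable transitive subgroup. We also find the best constant in their bound for solvable minimally transitive subgroups.
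\end{abstract}

\maketitle

\section{Introduction}

A \emph{factorization} of a finite group $G$ is an equality $G=HK$ with subgroups $H$ and $K$, the \emph{factors}. When $G$ is almost simple, we require both factors to be core-free.

Liebeck, Praeger and Saxl~\cite{LPS1990} found the factorizations of almost simple groups with maximal factors. For classical groups in which each factor has a unique nonsolvable composition factor, Guralnick, Li, Wang and Xia~\cite{GLWX} give a necessary and sufficient condition on the triple $(G,H,K)$. Less is known when $H$ is solvable. Li and Xia~\cite{LX} bound $H$ from above and $K$ from below, and Burness and Li~\cite{BL} find the least order of $H$. Feng, Li, Li, Wang, Xia and Zou~\cite{F} classify the subgroups $H$ that occur for some $K$. They also describe the subgroups $K$ that occur for some $H$, but do not list which $K$ go with which $H$, expecting the answer to be unwieldy~\cite[\S2.3]{F}. We show that the answer fits into one short table.

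Let $\E$ be the finite set consisting of the sporadic simple groups, the alternating groups of degree at most $10$ or of degree $25$, $32$, $49$, $81$, $121$ or $529$, and the socles in the lists of isolated examples in~\cite[Tables~1.2 and~4.1]{LX}. We do not re-examine those isolated examples. Our main result is explained in Section~\ref{sec:class}.

\begin{theorem}\label{thm:main}
Let $G$ be an almost simple group whose socle is not in $\E$. Then all pairs $(H,K)$ of core-free subgroups such that $H$ is solvable and $G=HK$ are explicitly determined. They are given by Proposition~\ref{prop:red} and Theorem~\ref{thm:triple} for classical socles and by Proposition~\ref{prop:alt} for alternating socles, and no other socle occurs.
\end{theorem}

No computer calculation is needed beyond the results that we cite. In particular we cover $\SU_6(2)$, $\Omega_{12}^+(2)$ and $\Sp_{12}(2)$, which are left to a computer in~\cite{F}. These three groups turn out to have solvable factors outside the general pattern.

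A factorization is \emph{exact} if $H\cap K=1$. For the infinite families with a solvable factor, necessary conditions for exactness are given in~\cite[Theorem~3]{BL} and~\cite[Theorems~1.2 and~2.12]{F}. For classical groups, Theorem~\ref{thm:exact} below gives conditions that are also sufficient.

Necessary conditions for a quasiprimitive group to have a solvable transitive subgroup are given in~\cite[Theorem~1.3]{F}. For primitive groups we obtain a criterion. Affine groups always have such a subgroup, and twisted wreath products never do, by the theorem just cited. Any other primitive group $G$ satisfies
\begin{equation}\label{eq:wr}
N^r\leqslant G\leqslant G_0\wr\Sy_r
\end{equation}
in product action on $\Delta^r$ with $r\geqslant1$. Here $N^r$ is the socle of $G$, and the normalizer $G_0$ of $N$ in $\Sym(\Delta)$ is primitive of almost simple or diagonal type.

\begin{theorem}\label{thm:prim}
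Let $G$ be a primitive group as in~\eqref{eq:wr}, and suppose that the simple factors of $N$ are not in $\E$. Then $G$ has a solvable transitive subgroup if and only if one of the following holds:
\begin{enumerate}[\rm(a)]
\item $N=\Alt(\Delta)$;
\item $(N,\Delta,Y)$ is in Table~\ref{tab:prim}, and $G\cap(Y\wr\Sy_r)^g$ is transitive for some $g\in G_0^r$.
\end{enumerate}
\end{theorem}

\begin{table}[htbp]
\caption{The triples in Theorem~\ref{thm:prim}. Row~1 uses the notation of Section~\ref{sec:class}. In $\PSL_2(q)$, $B_1$ is dihedral of order $2(q+1)/\gcd(2,q-1)$ and $B_2$ is a Borel subgroup.}\label{tab:prim}
\begin{tabular}{|l|l|l|l|}
\hline
Row & $N$ & $\Delta$ & $Y$\\
\hline
1 & $LZ/Z$ & $Z$-orbits on $\Lambda$ & $RT/Z$\\
2 & $\Alt(\F_q)$ & $2$-subsets of $\F_q$ & $\AGaL_1(q)$\\
3 & $\PSL_2(q)$ & cosets of $B_1$ & $\mathbf N_{G_0}(B_2)$\\
4 & $\PSL_2(q)^2$ & cosets of a diagonal subgroup & $\mathbf N_{G_0}(B_1\times B_2)$\\
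\hline
\end{tabular}
\end{table}

The intersection in~(b) need not be solvable. The proof shows that its transitivity is that of an affine action on a power of a cyclic group.

Finally, we sharpen~\cite[Corollary~1.4(b)]{F}, which treats primitive groups and has an unspecified constant.

\begin{corollary}\label{cor:small}
Let $G$ be an almost simple quasiprimitive group of degree $\nu$ whose socle is neither alternating nor $\Omega_{2m+1}(q)$ with $q$ odd. If $H$ is a solvable minimally transitive subgroup of $G$, then
\[
\ln|H|\leqslant\Big(\frac12+o(1)\Big)\frac{\ln\nu\,\ln\ln\nu}{\ln\ln\ln\nu}\quad\text{as }\nu\to\infty.
\]
The constant $1/2$ is best possible.
\end{corollary}

\section{The classification}\label{sec:class}

Let $q=p^f$ with $p$ prime, and let $m\geqslant2$. Through the isomorphisms $\PSL_4(q)\cong\mathrm{P}\Omega_6^+(q)$ and $\mathrm{PSp}_4(q)\cong\Omega_5(q)$, the infinite classical families of~\cite{LX} fall into the five types of Table~\ref{tab:types}.

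\begin{table}[htbp]
\caption{The five types. Here $\eta=\delta^{(q-1)/2}$ if $m$ is even and $q$ is odd, and $\eta=1$ otherwise.}\label{tab:types}
\footnotesize
\begin{tabular}{|l|l|l|l|l|}
\hline
Type & $L$ & $M$ & Conditions & $A$\\
\hline
$\tL$ & $\SL_m(q)$ & $q^{m-1}{:}\SL_{m-1}(q)$ & $q^m\neq4,9$ & $\la\delta,\theta\ra$, $|\delta|=q-1$, $\theta^f=\eta$\\
$\tU$ & $\SU_{2m}(q)$ & $\SU_{2m-1}(q)$ & & $\la\delta,\theta\ra$, $|\delta|=q+1$, $\theta^{2f}=1$\\
$\tP$ & $\Omega_{2m}^+(q)$ & $\Omega_{2m-1}(q)$ & $m\geqslant3$ & $\la\delta,\theta\ra\times\mathrm C_2$, $|\delta|=(2,q-1)$, $\theta^f=\eta$\\
$\tO$ & $\Omega_{2m+1}(q)$ & $\Omega_{2m}^-(q)$ & $q$ odd, $q^m\neq9$ & $\la\delta\ra\times\la\theta\ra=\mathrm C_2\times\mathrm C_{2f}$\\
$\tS$ & $\Sp_{2m}(q)$ & $\Omega_{2m}^-(q)$ & $q$ even, $q^m\neq4$ & $\la\theta\ra=\mathrm C_{2f}$\\
\hline
\end{tabular}
\end{table}

\subsection{The groups}
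Put $s=2$ in type $\tU$ and $s=1$ otherwise. Set
\[
n=sm,\qquad e=nf,\qquad F=\F_{q^s},\qquad E=\F_{q^n}=\F_{p^e}.
\]
Let $\omega$ generate $E^\times$, and let $\Tr$ and $\tr$ be the traces from $E$ to $\F_q$ and to $\F_p$. Maps act on the left. We realize the natural $F$-space $V$ as follows.
\begin{itemize}
\item In type $\tL$, $V=E$.
\item In types $\tU$, $\tP$ and $\tS$, $V=E\times E$ with $Q(x,y)=\Tr(xy)$, whose polar form is $\beta$. In type $\tU$ scalars act by $\lambda(x,y)=(\lambda^qx,\lambda y)$, so that $Q$ is the norm of a Hermitian form.
\item In type $\tO$, $V=E\times\F_q\xi\times E$ with $Q(x,z,y)=\Tr(xy)+z^2$, where $\xi\in\F_{q^2}^\times$ and $\xi^q=-\xi$.
\end{itemize}
The \emph{last coordinate} of a vector is $y$; in type $\tL$ it is the vector itself.

Let $\Gamma$ be $\GaL(V)$ in type $\tL$. Otherwise let $\Gamma$ consist of the semilinear bijections that preserve $Q$ (in type $\tS$, $\beta$) up to their associated field automorphism. Let $Z$ be the group of scalars in $\Gamma$.

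Define $\Lambda=V\setminus\{0\}$ in type $\tL$, and $\Lambda=\{w\in V\mid Q(w)=1\}$ in types $\tU$, $\tP$ and $\tO$. In type $\tS$ let $\Lambda$ be the set of quadratic forms of minus type with polar form $\beta$. These are the forms
\[
Q_w=Q+\beta(w,\cdot)^2\quad\text{with }w=(x,y)\text{ and }\tr(xy)=1,
\]
and we call $x,y$ the coordinates of $Q_w$. In every type $L$ is transitive on $\Lambda$, and the last coordinates of the elements of $\Lambda$ fill out $E^\times$.

Fix $v\in\Lambda$ with last coordinate $1$. Then $M=L_v$, except in type $\tS$, where $M$ has index $2$ in $L_v$. Put $A=\Gamma_v/M$. Outside type $\tS$ we identify $A$ with $\Gamma/L$.

Let $a$ multiply $y$ by $\omega$ and $x$ by $\omega^{-1}$, fixing $z$. Let $\varphi$ raise every coordinate to the power $p$. Let $\rho$ be the reflection $z\mapsto-z$ in type $\tO$, and $\rho=1$ otherwise. The group $T=\la a,\varphi,\rho\ra$ contains $Z$, and it induces $\GaL_1(E)$ on the last coordinate with kernel $\la\rho\ra$. Outside type $\tS$, let $\delta$ and $\theta$ be the images of $a$ and $\varphi$ in $A$, so that $\theta\delta\theta^{-1}=\delta^p$. In type $\tS$ let $\theta$ be a generator of $A$. The last column of Table~\ref{tab:types} is verified in Lemma~\ref{lem:A}.

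In type $\tL$ put $R=1$. Otherwise let $U$ be the subspace on which all coordinates except $x$ vanish, and let $R$ be the unipotent radical of its stabilizer in $L$.

\begin{hypothesis}\label{hyp}
We have $ZL\leqslant G\leqslant\Gamma$, $Z\leqslant H\leqslant G\cap RT$ and $M\leqslant K\leqslant G_v$. Write
\[
P=H\cap R,\qquad S=HR\cap T,\qquad\oG=G_v/M,\qquad\oK=K/M.
\]
\end{hypothesis}

If $K\leqslant G_1\leqslant G$, then $G=HK$ if and only if $G=HG_1$ and $G_1=(H\cap G_1)K$. So, as in~\cite[Remark~2.2]{F}, the next result reduces the classical case of Theorem~\ref{thm:main} to Hypothesis~\ref{hyp}.

\begin{proposition}\label{prop:red}
Let $G=HK$ be a factorization of an almost simple group whose socle is neither alternating nor in $\E$, with $H$ solvable. Then the socle is $LZ/Z$ for some $L$ in Table~\ref{tab:types}. After applying an automorphism of the socle, conjugating $K$, and possibly interchanging $H$ and $K$ if the socle is $\PSL_2(q)$, we have $K\leqslant G_1:=G\cap(\Gamma/Z)$, and $G_1=(H\cap G_1)K$ is the image of a factorization satisfying Hypothesis~\ref{hyp}.
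\end{proposition}

\subsection{Parameters of the solvable factor}
We represent subgroups of metacyclic groups in the manner of Foulser~\cite{Foulser}.

\begin{definition}
Let $J$ be a subgroup of a finite group $\la x,y\ra$ with $yxy^{-1}=x^p$. Then $J=\la x^\ell,x^jy^k\ra$ for some $j$, where $\ell=|\la x\ra:J\cap\la x\ra|$ and $k=|\la x,y\ra:J\la x\ra|$. We call $(\ell,j,k)$ a \emph{triple} of $J$. A triple $(\ell,j,k)$ of integers is \emph{full} if $\gcd(j,\ell)=1$, every prime divisor of $\ell$ divides $p^k-1$, and $4$ divides $p^k-1$ whenever $4$ divides $\ell$.
\end{definition}

Under Hypothesis~\ref{hyp}, let $(\ell,j,k)$ be a triple of the subgroup of $\GaL_1(E)=\la a,\varphi\ra$ induced by $S$. Its index in $\GaL_1(E)$ is
\[
h=k\ell.
\]

In types $\tU$, $\tP$ and $\tS$, the elements of $R$ have the form $(x,y)\mapsto(x+u(y),y)$, and we identify such an element with the map $u$. For $c\in E$ put
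\[
u_{0,c}(y)=cy,\qquad u_{i,c}(y)=cy^{q^i}-(cy)^{q^{n-i}}\quad(1\leqslant i\leqslant n/2),
\]
and let $U_i=\{u_{i,c}\mid c\in E\}$. Then $|U_i|=q^n$ for $i<n/2$, and $|U_{n/2}|=q^{n/2}$. As in~\cite[\S5]{F}, up to indexing, $R=\bigoplus_{i\in I_0}U_i$. Here $I_0$ is $\{1,\dots,\lfloor n/2\rfloor\}$ in type $\tP$, the set of its odd members in type $\tU$, and its union with $\{0\}$ in type $\tS$. For $I\subseteq I_0$ put
\[
U_I=\bigoplus_{i\in I}U_i,\qquad d=\gcd(I\cup\{n\}).
\]
When $(q,n,\ell)=(2,6,3)$, let $U_1^*$ denote any one of the three subgroups
\begin{equation}\label{eq:star}
\{u_{1,c}\mid c\in\omega^b\F_8\}\quad\text{with }b\equiv j\pmod3.
\end{equation}
We say that $P$ has \emph{support} $I$ if either $P=U_I$, or $(q,n,\ell)=(2,6,3)$, $\{1\}\subsetneq I$ and $P=U_1^*\oplus U_{I\setminus\{1\}}$.

\subsection{The pairs of factors}

\begin{theorem}\label{thm:triple}
Under Hypothesis~\ref{hyp}, $G=HK$ if and only if the following hold:
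\begin{enumerate}[\rm(a)]
\item $(\ell,j,k)$ is full;
\item $H$ satisfies a row of Table~\ref{tab:main}, where in rows 2--5 the group $P$ is required to have a support $I$;
\item $\oG=D\oK$, with $D$ as in that row.
\end{enumerate}
In this case $H$ is conjugate under $R$ to $P{:}S$.
\end{theorem}

\begin{table}[htbp]
\caption{The factors in Theorem~\ref{thm:triple}}\label{tab:main}
\begin{tabular}{|l|l|l|l|}
\hline
Row & Type & Conditions & $D$\\
\hline
1 & $\tL$ & none & $\la\theta^h\ra$\\
2 & $\tU$, $\tP$ & $d=1$ & $\la\theta^h\ra$\\
3 & $\tP$ & $d=2$, $q\in\{2,4\}$, $h$ odd & $1$\\
4 & $\tS$ & $0\in I$ & $\la\theta^h,\theta^{df}\ra$\\
5 & $\tS$ & $0\notin I$; either $q^d=2$, or $q^d=4$ and $h$ odd & $1$\\
6 & $\tO$ & $P=R$, $\rho\in S$ & $\la\theta^h,\theta^f\eta\ra$\\
7 & $\tO$ & $P=R$, $\rho\notin S$, $q^m\equiv3\pmod4$ & $\la\theta^{2h}\ra$\\
\hline
\end{tabular}
\end{table}

Conditions~(a) and~(b) describe the case $K=G_v$. Apart from the groups excluded there, that case is due to~\cite[Theorems~2.3 and~2.6--2.8]{F}, and the condition $P=R$ in type $\tO$ is due to~\cite[Remark~2]{BL}. The idea of working modulo $M$ is from~\cite[\S2.3]{F}. The determination of $D$ and the factors involving $U_1^*$ are new. For example, if $G=\Sp_{2m}(q)$ and $H$ satisfies~(a) and row~4, then $G=H\Omega_{2m}^-(q)$ exactly when $d$ or $h/f$ is odd.

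In types $\tP$, $\tO$ and $\tS$ the group $A$ is abelian, so~(c) can be read off directly. In the other two types it is again an arithmetic condition.

\begin{proposition}\label{prop:arith}
In type $\tL$ or $\tU$, suppose that Theorem~\ref{thm:triple}(a) holds. Let $(\ell_0,j_0,k_0)$ and $(\ell_1,j_1,k_1)$ be triples of $\oG$ and $\oK$ in $\la\delta,\theta\ra$. Put
\[
k_2=\mathrm{lcm}(h,k_1),\qquad j_2=j_1\frac{p^{k_2}-1}{p^{k_1}-1}.
\]
Put $\ell_2=|\delta|/2$ if the type is $\tL$, $\eta\neq1$ and $h/\gcd(h,f)$ is odd, and $\ell_2=|\delta|$ otherwise. Then $\oG=\la\theta^h\ra\oK$ if and only if $\gcd(h,k_1)=k_0$ and $(\gcd(\ell_1,\ell_2)/\ell_0,\,j_2/\ell_0,\,k_2)$ is full.
\end{proposition}

\begin{remark}
In types $\tL$, $\tU$ and $\tP$, a triple of $\oG\cap\la\delta,\theta\ra$ is also a triple of $G\cap T$. Taking $H=G\cap RT$, we see that $G_v$ has a supplement as in Hypothesis~\ref{hyp} if and only if this triple is full.

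This differs from the arXiv version of~\cite[Corollary~2.10]{F}. One reason is that $\theta$ need not be the image of the standard field automorphism $\phi$. Take $L=\Omega_8^+(9)$ and a basis $b_1,\dots,b_4$ of $E$ over $\F_9$, and put $\mu=\det(b_i^{9^t})$. Then $\mu^9=-\mu$, and $\varphi\phi^{-1}$ has determinant $\mu^2$ on $V/U$, a nonsquare in $\F_9$. Hence $G=L\la\phi\ra$ has $\oG=\la\delta\theta\ra$, with the full triple $(2,1,1)$. So $G_v$ has a solvable supplement, although that corollary excludes $G$.
\end{remark}

\begin{theorem}\label{thm:exact}
Let $G=HK$ be as in Theorem~\ref{thm:triple}, and put $t=e/h$. Then $H\cap K=1$ if and only if one of the following holds:
\begin{enumerate}[\rm(a)]
\item the type is $\tL$, $t$ is coprime to $m/\gcd(2,m,q-1)$, and $|\oG|=t|\oK|$;
\item the type is $\tS$, $P=U_0$, $m$ is odd, $t$ is coprime to $m$, and $|\oG|=2t|\oK|$.
\end{enumerate}
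\end{theorem}

The group $H\cap K$ is unchanged by the reduction in Proposition~\ref{prop:red}. Under the conditions in~(b), the equality $\oG=D\oK$ just says that $\gcd(2t,|\oK|)=1$. Thus for odd $m$ every $G$ of type $\tS$ has an exact factorization: take $t=|G:L|_2$, $S=\la a,\varphi^{e/t}\ra$ and $\oK$ the odd part of $\oG$.

For alternating socles we make~\cite[Proposition~4.3]{LX} necessary and sufficient.

\begin{proposition}\label{prop:alt}
Let $G=\Alt(\Delta)$ or $\Sym(\Delta)$ with $\Alt(\Delta)\notin\E$. Let $H$ be solvable and $K$ core-free. Then $G=HK$ if and only if, up to conjugacy, one of the following holds.
\begin{enumerate}[\rm(a)]
\item $H$ is transitive, and for some $\alpha\in\Delta$ either $K=G_\alpha$, or $K=\Alt(\Delta)_\alpha$ and $H_\alpha\nleqslant\Alt(\Delta)$.
\item $\Delta=E=\F_{p^e}$, $H=E{:}S\leqslant\AGaL_1(E)$, the group $\pm S$ has a full triple $(\ell,j,k)$, $\Alt(E\setminus\{0,1\})\leqslant K\leqslant B:=G_{\{0,1\}}$, and $\chi(B)=D\chi(K)$.
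\end{enumerate}
In~(b), $\chi(g)$ is the pair of signs of $g$ on $\{0,1\}$ and on $E$. If $-1\notin S$, then $D=1$. Otherwise $D=\big\la(-1,(-1)^{\lfloor p^e/2\rfloor}),(1,\varepsilon^{k\ell})\big\ra$, where $\varepsilon=-1$ if $p\equiv3\pmod4$ and $e$ is even, and $\varepsilon=1$ if not.
\end{proposition}

\section{Metacyclic subgroups}

We use the Hull--Dobell theorem (see~\cite[\S3.2.1.2, Theorem~A]{Knuth}) in the following form: the map $z\mapsto p^kz+j$ is an $\ell$-cycle on $\mathbb Z/\ell\mathbb Z$ if and only if $(\ell,j,k)$ is full. The first assertion below is equivalent to~\cite[Theorem~2.3]{F}.

\begin{lemma}\label{lem:full}
A subgroup $S$ of $\GaL_1(E)$ with triple $(\ell,j,k)$ is transitive on $E^\times$ if and only if the triple is full. In that case $h=k\ell$ divides $e$, the stabilizer of $1$ in $S$ is $\la\varphi^h\ra$, and if $4$ divides $p^e-1$ then so does $4\ell$.
\end{lemma}

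\begin{proof}
The orbits of $\la a^\ell\ra$ on $E^\times$ are indexed by $\mathbb Z/\ell\mathbb Z$, and $a^j\varphi^k$ acts on them by $z\mapsto p^kz+j$. This gives the first assertion. If $S$ is transitive, then $S\cap\la\varphi\ra$ has index $|\GaL_1(E):S|=h$ in $\la\varphi\ra$. The last assertion is clear for odd $\ell$. If $\ell$ is even, then so is $e/k$, and $(p^e-1)_2=(p^{2k}-1)_2(e/2k)_2\geqslant4\ell_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:arith}]
Put $D=\la\theta^h\ra$. Then $D\leqslant\oG$, since $\varphi^h\in S\leqslant G$. By Table~\ref{tab:types}, $D\cap\la\delta\ra=\la\delta^{\ell_2}\ra$. Now $\oG=\oK D$ if and only if this equality holds modulo $\la\delta\ra$ and $\oK D$ contains $\oG\cap\la\delta\ra=\la\delta^{\ell_0}\ra$. The first condition says that $\gcd(h,k_1)=k_0$.

Let $x=(\delta^{j_1}\theta^{k_1})^{k_2/k_1}=\delta^{j_2}\theta^{k_2}$. Note that $\ell_0$ divides $\ell_1$, $\ell_2$ and $j_2$. The images of $\oK$ and $D$ modulo $\la\delta\ra$ meet in the group generated by the image of $\theta^{k_2}$. Hence $\oK D\cap\la\delta\ra$ is the union over $i\geqslant0$ of the sets
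\[
\la\delta^{\ell_1}\ra x^i\theta^{-ik_2}\la\delta^{\ell_2}\ra=\la\delta^{\gcd(\ell_1,\ell_2)}\ra\,\delta^{j_2(1+p^{k_2}+\dots+p^{(i-1)k_2})}.
\]
This union is $\la\delta^{\ell_0}\ra$ exactly when $z\mapsto p^{k_2}z+j_2/\ell_0$ is a single cycle modulo $\gcd(\ell_1,\ell_2)/\ell_0$.
\end{proof}

\section{Reduction}

We need two published results. The first is~\cite[Theorem~1.1 and Proposition~4.1]{LX}. It says that for a factorization as in Proposition~\ref{prop:red}, the socle $N$ has one of our five types and, up to automorphisms and the permitted interchange, $K\cap N$ contains the image of $M$ as a normal subgroup. Outside type $\tL$, it also says that $H\cap N$ lies in an extension of a $p$-group by a group of shape $c.m$ with $c$ coprime to $p$.

The second is the solvable case, due to Huppert, of the classification of transitive linear groups (see~\cite[Lemma~3.1]{LPS2010}). A solvable subgroup of $\GaL_m(F)$ that is transitive on nonzero vectors is conjugate to a subgroup of $\GaL_1(|F|^m)$, unless $m=2$ and $|F|\in\{3,5,7,11,23\}$, or $(m,|F|)=(4,3)$. In our five types these exceptions give only socles in $\E$.

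\begin{proof}[Proof of Proposition~\ref{prop:red}]
The image of $M$ is characteristic in $K\cap N$, and its normalizer in $\Aut(N)$ is $Z\Gamma_v/Z\cong\Gamma_v$. After intersecting with $\Gamma/Z$ and lifting to $\Gamma$, we may therefore assume that $ZL\leqslant G\leqslant\Gamma$, $Z\leqslant H$, $M\leqslant K\leqslant G_v$ and $G=HK$. Then $H$ is transitive on $\Lambda$, and it remains to conjugate $H$ into $RT$ by an element of $\Gamma$. In type $\tL$ this is Huppert's theorem, so assume another type.

Suppose that the largest normal $p$-subgroup $O$ of $H\cap L$ is trivial. Then $|H|_p\leqslant m|\Gamma:L|_p$, which is at most $2fm$ in types $\tU$ and $\tP$, and at most $fm$ in types $\tO$ and $\tS$. In these four types $|\Lambda|_p$ equals $q^{2m-1}$, $q^{m-1}$, $q^m$ and $q^m/2$ respectively. This exceeds the bound unless $L=\Omega_6^+(2)$ or $\Omega_8^+(2)$, and both lie in $\E$. Hence $O\neq1$.

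Now $V_0=[V,O]\cap\mathbf C_V(O)$ is a nonzero totally isotropic subspace stabilized by $H$. Outside type $\tS$ the set $\Lambda$ spans $V$, so transitivity shows that $V_0$ contains no element of $\Lambda$. Thus $V_0$ is totally singular in those types.

If $\dim V_0<m$, consider the elements of $\Lambda$ perpendicular to $V_0$, or in type $\tS$ the forms in $\Lambda$ vanishing on $V_0$. They form a nonempty proper $H$-invariant subset, a contradiction. So $\dim V_0=m$, and by Witt's theorem we may take $V_0=U$. Then $H$ is transitive on the nonzero vectors of $V/U^\perp=E$. The stabilizer of $U$ in $\Gamma$ induces $\GaL_m(F)$ on this space, and the preimage of $\GaL_1(E)$ is $RT$. Huppert's theorem completes the proof.
\end{proof}

\section{The unipotent radical}

Throughout this section, assume Hypothesis~\ref{hyp} with $(\ell,j,k)$ full. Thus $k\ell$ divides $e$.

\begin{lemma}\label{lem:sub}
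In types $\tU$, $\tP$ and $\tS$, the group $C=\la a^\ell\ra$ has no nontrivial fixed element in $R$. The $S$-invariant subgroups of $R$ are the groups $U_I$ and, if $(q,n,\ell)=(2,6,3)$, the groups $U_1^*\oplus U_I$ with $1\notin I$.
\end{lemma}

\begin{proof}
Direct calculation gives
\begin{equation}\label{eq:conj}
a^{-1}u_{i,c}\,a=u_{i,\,c\omega^{q^i+1}},\qquad\varphi u_{i,c}\,\varphi^{-1}=u_{i,c^p}.
\end{equation}
So each $U_i$ is $T$-invariant. It is a $1$-space over $E$, or over $\F_{q^{n/2}}$ if $i=n/2$, and $a$ acts on it as the scalar $\omega^{q^i+1}$. Its dimension $e_i$ over $\F_p$ is at least $2$, since $e\geqslant3$. The eigenvalues of $a^\ell$ on this $\F_p$-space are
\[
\omega^{\ell(p^t+p^{t+if})}\qquad(0\leqslant t<e_i).
\]
If these are distinct for distinct pairs $(i,t)$, then the $U_i$ are nontrivial, irreducible and pairwise non-isomorphic $C$-modules, and the lemma follows.

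Distinct pairs $(i,t)$ give distinct multisets $\{t,t+if\}$ modulo $e$. Suppose that
\[
\ell(p^{t_1}+p^{t_2}-p^{t_3}-p^{t_4})\equiv0\pmod{p^e-1}.
\]
Let $g=\lceil e/4\rceil$. Four residues modulo $e$ leave a cyclic gap of length at least $g$. After multiplying by a power of $p$, we may therefore take all $t_i$ in $[0,e-g]$. If $2\ell\leqslant p^g$, then the left side has absolute value at most $\ell(2p^{e-g}-2)<p^e-1$. It is then zero, and $\{t_1,t_2\}=\{t_3,t_4\}$. So we are done when $2\ell\leqslant p^g$, in particular when $\ell=1$. Let $\ell>1$.
\begin{itemize}
\item If $p\geqslant5$ and $e\geqslant5$, then $2\ell\leqslant2e\leqslant p^g$.
\item If $p=3$, then $k=1$ forces $\ell=2$. So $2\ell\leqslant e\leqslant3^g$ for $e\geqslant5$.
\item If $p=2$, then $k\geqslant2$, so $2\ell\leqslant e\leqslant2^g$ for $e\geqslant13$. For $e\leqslant12$, fullness and $k\ell\mid e$ force $\ell=3$ and $e\in\{6,12\}$, and $e=12$ satisfies the inequality.
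\end{itemize}
Two cases remain.

\textsf{Case 1}: $p$ is odd and $e\in\{3,4\}$. Here $f=1$, and $R=U_1$, or $R=U_1\oplus U_2$ with $L=\Omega_8^+(p)$. A primitive prime divisor of $p^e-1$ exceeds $e$, so it divides the order of $\omega^{\ell(p+1)}$. Hence $U_1$ is irreducible. If $U_2$ occurs and is reducible, then $p+1$ divides $\ell$. This gives $(p,\ell,k)=(3,4,1)$, contrary to fullness. Since $|U_1|\neq|U_2|$, the lemma holds.

\textsf{Case 2}: $(p,e,\ell,k)=(2,6,3,2)$. The element $\omega^3$ has order $21$. The exponents $q^i+1$ are among $2,3,5,9$, and these lie in four different orbits of doubling modulo $21$, of lengths $6,3,6,3$. So different $U_i$ have no common composition factor, no factor is trivial, and $U_i$ is irreducible unless $q=2$ and $i=1$. In that case $C$ acts on $U_1$ as $\F_8^\times$, and the proper nonzero submodules correspond to the sets $\omega^b\F_8$. By~\eqref{eq:conj}, $a^j\varphi^2$ stabilizes such a submodule if and only if $4b-3j\equiv b\pmod9$. This is~\eqref{eq:star}.
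\end{proof}

Since $j$ is coprime to $3$, we have $\omega^b\notin\F_8$ in~\eqref{eq:star}. Write $P(1)=\{u(1)\mid u\in P\}$. For $P=U_I$, the next lemma is a short form of the orbit calculation in~\cite[\S5.4]{F}.

\begin{lemma}\label{lem:eval}
If $P$ has support $I$ and $0\notin I$, then $P(1)$ is the kernel of the trace from $E$ to $\F_{q^d}$.
\end{lemma}

\begin{proof}
We show that the annihilator of $P(1)$ under the form $\tr(xy)$ is $\F_{q^d}$. Since
\[
\tr(z\,u_{i,c}(1))=\tr((z-z^{q^i})c),
\]
the annihilator of $U_i(1)$ is $\F_{q^{\gcd(i,n)}}$. Intersecting these fields settles the case $P=U_I$.

Otherwise $d=1$ and $I$ contains $2$ or $3$. An element $z$ of the annihilator then lies in $\F_4$ or $\F_8$, so $z+z^2\in\F_8$. Also $(z+z^2)\omega^b$ annihilates $\F_8$, which is its own annihilator in $\F_{64}$. As $\omega^b\notin\F_8$, this gives $z\in\F_2$. Conversely, $\F_2$ annihilates every $U_i(1)$ with $i\geqslant1$.
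\end{proof}

\begin{lemma}\label{lem:split}
In types $\tU$, $\tP$ and $\tS$, the group $H$ is conjugate under $R$ to $P{:}S$. In type $\tO$, if $H$ is transitive on $\Lambda$, then $P=R$.
\end{lemma}

\begin{proof}
In the first three types $R$ is abelian. By the Schur--Zassenhaus theorem we may conjugate $H$ under $R$ so that it contains $C=\la a^\ell\ra$. The Frattini argument gives $H=P\mathbf N_H(C)$. Since $\mathbf C_R(C)=1$, we have $\mathbf N_{RT}(C)=T$. Hence $H=P{:}S$.

In type $\tO$, the derived subgroup $R'$ consists of the maps
\[
(x,z,y)\mapsto(x+u(y),z,y)\quad\text{with }u\in U_1\oplus\dots\oplus U_{\lfloor n/2\rfloor}.
\]
The quotient $R/R'\cong E$ acts by $(z,y)\mapsto(z+\xi\Tr(cy),y)$ for $c\in E$, and $a$ acts on it as $\omega^{\pm1}$. The group $S$ contains $C=\la a^{2\ell}\ra$. If $\omega^{2\ell}$ lay in a proper subfield of $E$, then $p^{e/2}+1\leqslant2\ell\leqslant2e$, which is false as $p^e\neq9$. So $C$ is irreducible on $R/R'$, and either $PR'=R$ or $P\leqslant R'$.

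In the first case $P=R$, because $R$ is a $p$-group. In the second, the argument of the first paragraph applied modulo $R'$ conjugates $H$ into $R'T$. But $R'T$ stabilizes the nonempty proper subset of $\Lambda$ defined by $z=0$.
\end{proof}

\section{Completing the classification}

In even characteristic, an isometry $g$ of one of our quadratic forms lies in $\Omega$ exactly when $g-1$ has even rank. In odd characteristic we use the spinor norm. An isometry that stabilizes $U$, acts trivially on $U^\perp/U$ and has determinant $\lambda$ on $V/U^\perp$ lies in $\Omega$ exactly when $\lambda$ is a square. See~\cite[Chapters~2 and~4]{KL} for these facts.

In type $\tS$, an element $g$ that preserves $Q$ semilinearly sends $Q_w$ to $Q_{gw}$. This covers $T$ and the $U_i$ with $i\geqslant1$. On the other hand $Q(x+z^2y,y)=Q(x,y)+\Tr(zy)^2$, so
\begin{equation}\label{eq:U0}
u_{0,z^2}\text{ sends }Q_{(x,1)}\text{ to }Q_{(x+z^2+z,\,1)}.
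\end{equation}
Writing $v=Q_{(x_0,1)}$, we see that $\psi=u_{0,x_0^2}\,\varphi$ fixes $v$.

\begin{lemma}\label{lem:A}
The group $A$ is as in Table~\ref{tab:types}. In type $\tO$ the image of $\rho$ is $\theta^f\eta$, and in type $\tS$ the image of $\psi$ generates $A$.
\end{lemma}

\begin{proof}
On the $F$-space $E$, the determinant of $a$ generates $F^\times$. By the normal basis theorem, $\varphi^{sf}$ has determinant $(-1)^{m-1}$ there. This settles type $\tL$. In type $\tU$, determinant $\lambda$ on $V/U$ gives determinant $\lambda^{1-q}$ on $V$, which settles this type too.

In types $\tP$ and $\tO$, the image of the isometry group is central in $A$ with cyclic quotient, so $A$ is abelian. In type $\tP$ the spinor norm gives $|\delta|$ and $\theta^f=\eta$. Also $\la\delta,\theta\ra$ has index $2$ and is complemented by a reflection. In type $\tO$ we have $z^q=-z$, so $\varphi^f\rho$ has image $\eta$. As $\det\rho=-1$, the order of $\theta$ is $2f$, and $A=\la\delta\ra\times\la\theta\ra$.

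In type $\tS$ we have $|A|=2f$, and $\psi$ induces a field automorphism of order $f$. It suffices to show that $\psi^f\notin M$. Now
\[
\psi^f(x,y)=(x^q+cy^q,y^q),\qquad c=x_0^2+x_0^4+\dots+x_0^q,
\]
and $\Tr(c)=\tr(x_0)=1$. A fixed vector has $y\in\F_q$ and $x+x^q=cy$. Taking traces gives $y=0$, and then $x\in\F_q$. So $\psi^f-1$ has odd rank $2m-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triple}]
Since $M\leqslant K\leqslant G_v$, we have $G=HK$ if and only if $H$ is transitive on $\Lambda$ and $\oG=\overline{H_v}\,\oK$, where $\overline{H_v}$ is the image of $H_v$ in $A$. The last coordinate is fixed by $R$, so~(a) is necessary by Lemma~\ref{lem:full}. Assume~(a). By Lemma~\ref{lem:split} we may take $H=P{:}S$, with $P=R$ in type $\tO$.

Let $\Lambda_1$ be the set of elements of $\Lambda$ with last coordinate $1$. Its stabilizer in $H$ is $PS_1$, where $S_1=\la\varphi^h\ra$ outside type $\tO$. We must show that $PS_1$ is transitive on $\Lambda_1$ exactly when~(b) holds, and that then $\overline{H_v}=D$. We use the following observation.
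\begin{itemize}
\item[$(*)$] Outside type $\tS$, if $P$ is transitive on $\Lambda_1$, then $PH_v=PS_1$, and so $\overline{H_v}$ is the image of $S_1$ in $\Gamma/L$.
\end{itemize}
This settles type $\tL$, where $\Lambda_1=\{v\}$.

If $P=U_1^*$, then $|H|_2=8<32=|\Lambda|_2$, and $H$ is intransitive. So in types $\tU$, $\tP$ and $\tS$ we may assume by Lemma~\ref{lem:sub} that $P$ has a support $I$.

\textsf{Case 1}: type $\tU$ or $\tP$. Here $\Lambda_1=\{(x,1)\mid\Tr(x)=1\}$. By Lemma~\ref{lem:eval}, the $P$-orbits on $\Lambda_1$ are indexed by the $q^{d-1}$ elements $c\in\F_{q^d}$ with trace $1$ over $\F_q$, and $\varphi$ acts by $c\mapsto c^p$. If $\la\varphi^h\ra$ is transitive on them, then $q^{d-1}\leqslant df$. So $d=1$, or $d=2$ and $q\in\{2,4\}$.

For $d=1$, $(*)$ gives row~2. In type $\tU$, $d$ is odd or equal to $n\geqslant4$, so $d=2$ occurs only in type $\tP$. The elements $c$ are then the roots of $X^q+X+1$, which is irreducible over $\F_2$ of degree $2f$. Thus $\la\varphi^h\ra$ is transitive exactly when $h$ is odd. Moreover $H_v\leqslant P\la\varphi^{2f}\ra\leqslant L$, so $\overline{H_v}=1$. This is row~3.

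\textsf{Case 2}: type $\tS$ and $0\notin I$. Now the $P$-orbits on $\Lambda_1$ are indexed by the $q^d/2$ elements of $\F_{q^d}$ with trace $1$ over $\F_2$. Transitivity forces $2^{df-1}$ to divide $df$, so $q^d\in\{2,4\}$. For $q^d=4$ the two orbits are interchanged by $\varphi$, so the condition is that $h$ is odd.

The group $H_v$ lies in $P\la\varphi^{df}\ra$. This consists of isometries of $Q$ stabilizing $U$, so it lies in $\Omega(V,Q)$. Hence $g-1$ has even rank for all $g\in H_v$, and $H_v\leqslant M$. This is row~5.

\textsf{Case 3}: type $\tS$ and $0\in I$. By~\eqref{eq:U0}, $U_0$ is transitive on $\Lambda_1$. Since $\psi^h\in U_0\varphi^h\subseteq H$, we have $H_v=P_v\la\psi^h\ra$. By Lemma~\ref{lem:A}, it remains to show that $P_v\nleqslant M$ if and only if $d$ is odd.

Write $P=U_0\oplus P'$, with $P'$ inside the sum of the other $U_i$. By~\eqref{eq:U0}, an element $u=u_{0,z^2}+u'$ with $u'\in P'$ fixes $v$ if and only if $z^2+z=u'(1)$. Suppose that it does, and consider the symmetric form $\gamma(y,y')=\Tr(y\,u(y'))$ on $E$. Then $u\in M$ exactly when $\gamma$ has even rank. Invariance of $v$ means that
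\[
\gamma(y,y)=\gamma(1,y)^2\quad\text{for all }y\in E.
\]
We claim that $\gamma(1,1)$ is the rank of $\gamma$ modulo $2$. This is clear if $\gamma$ is alternating. Otherwise $\gamma$ has an orthonormal basis $y_1,\dots,y_r$ modulo its radical. Then $\gamma(1,y_i)=1$ for all $i$, so $1\equiv y_1+\dots+y_r$ and $\gamma(1,1)=r$, as claimed. Since $\gamma(1,1)=\Tr(z)^2$, we conclude that $u\notin M$ if and only if $\Tr(z)=1$.

Suppose that $P'\neq U_1^*$. By Lemma~\ref{lem:eval}, $z^2+z\in P'(1)$ exactly when the trace $z_d$ of $z$ to $\F_{q^d}$ lies in $\F_2$. Both values of $z_d$ occur, and $\Tr(z)=dz_d$, as required.

If $P'=U_1^*$, then $d=1$. Since $\omega^b\notin\F_8$, some $c\in\omega^b\F_8$ has $\tr(c)=1$. Then $z=c^{32}$ satisfies $z^2+z=u_{1,c}(1)$ and $\Tr(z)=1$. This completes row~4.

\textsf{Case 4}: type $\tO$. The group $R$ is transitive on $\Lambda_1$: the quotient $R/R'$ moves $z$ arbitrarily, and $R'$ is transitive on the elements with given $z$ by the calculation in Lemma~\ref{lem:eval}. So $(*)$ applies. If $\rho\in S$, then $S_1=\la\varphi^h,\rho\ra$, which gives row~6.

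If $q^m\equiv1\pmod4$, then by Lemma~\ref{lem:full} the group $S$ contains $a^{(q^m-1)/4}\rho^i$ for some $i$. Its square is $-\rho$, and $-1\in S$, so $\rho\in S$. Hence $\rho\notin S$ implies $q^m\equiv3\pmod4$. In that case $e$ is odd and $\rho=\varphi^e$, so $S_1$ is the subgroup $\la\varphi^{2h}\ra$ of order $e/h$. This is row~7.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We may take $H=P{:}S$. Then $H\cap K=1$ if and only if $H_v\cap M=1$ and $|\oG|=|D||\oK|$.

In row~1, $H_v=\la\varphi^h\ra$ has order $t$. The kernel of $\la\varphi\ra\to\la\theta\ra$ has order $m/\gcd(2,m,q-1)$. This gives~(a).

In row~4, $|P_v|=2|P|/q^m$. By Case~3 above, $P_v\cap M=1$ if and only if $P=U_0$ and $d=m$ is odd. Then $|H_v|=2t$ and $|D|=2t/\gcd(t,m)$, which gives~(b).

In rows~6 and~7 we have $1\neq R_v\leqslant M$. In rows~2, 3 and~5, the group $P_v\leqslant M$ has order $|P|/q^{n-d}$, and $|P|$ is a power of $q^{n/\gcd(2,n)}$. So $P_v=1$ forces $d=n/2$. This leaves only rows~3 and~5 with $h$ odd. But then $\varphi^{df}$ is an involution in $S_1$ stabilizing each $P$-orbit on $\Lambda_1$. Hence $1\neq H_v\leqslant M$.
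\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:alt}]
By~\cite[Proposition~4.3]{LX}, a factorization has $\Alt(\Delta\setminus\Delta_0)\leqslant K\leqslant G_{\Delta_0}$ with $|\Delta_0|\in\{1,2\}$, and $H\leqslant\AGaL_1(E)$ if $|\Delta_0|=2$. For such $K$, we have $G=HK$ if and only if $H$ is transitive on the subsets of size $|\Delta_0|$ and $G_{\Delta_0}=H_{\Delta_0}K$. This gives~(a).

A subgroup of $\AGaL_1(E)$ is $2$-homogeneous exactly when it has the form $E{:}S$ with $\pm S$ transitive on $E^\times$. It remains to show that $\chi(H\cap B)=D$.

If $-1\notin S$, then $-1$ is not a square in $\pm S$, and Lemma~\ref{lem:full} gives $p^e\equiv3\pmod4$. Then $|H|$ is odd and $\chi(H\cap B)=1$. Otherwise $H\cap B$ is generated by $\varphi^{k\ell}$ and $x\mapsto1-x$, the latter being a product of $\lfloor p^e/2\rfloor$ transpositions. For odd $p$, the sign of $\varphi$ is the Legendre symbol of $\det\varphi=(-1)^{e-1}$, by the Frobenius--Zolotarev lemma. For $p=2$, the map $\varphi$ lies in the perfect group $\mathrm{GL}_e(2)$. So its sign is $\varepsilon$ in both cases.
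\end{proof}

This proves Theorem~\ref{thm:main}.

\section{Applications}

We use two facts about a subgroup $J$ of $G_0\wr\Sy_r$ in product action; see~\cite{PS} and~\cite[\S7]{F}. The \emph{components} of $J$ are the groups induced on the coordinates by the coordinate stabilizers. First, if $J$ is transitive, then so is each component. Second, if each component lies in a conjugate of $Y\leqslant G_0$, then $J$ is conjugate under $G_0^r$ to a subgroup of $Y\wr\Sy_r$.

The following lemma is close in method to Byott's study~\cite{Byott} of transitive affine groups with solvable point stabilizers.

\begin{lemma}\label{lem:aff}
Let $p$ be odd and $W$ a nonzero finite $\F_p$-space. A transitive subgroup $J$ of $\mathrm{AGL}(W)$ with irreducible linear part contains all translations.
\end{lemma}

\begin{proof}
We begin with an observation.
\begin{itemize}
\item[$(\dagger)$] Let $J_1$ and $J_2$ be commuting affine groups, where the linear part of $J_1$ is completely reducible with no nonzero fixed vector. Then $J_2$ fixes a point.
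\end{itemize}
Indeed, some element $\sum c_xx$ of $\F_pJ_1$ with $\sum c_x=1$ annihilates the module. The corresponding affine combination is a constant map that commutes with $J_2$.

Suppose that the lemma fails. By irreducibility $J$ contains no nontrivial translation, so its linear representation is faithful. A minimal normal subgroup $N$ then has no nonzero fixed vector. It fixes no point either, since such a point would be unique and hence fixed by $J$. By $(\dagger)$ and Clifford's theorem, $N$ is nonabelian, say $N=X_1\times\dots\times X_r$ with each $X_i$ simple.

The affine space is the product of the affine spaces belonging to the homogeneous components of $N$. These are permuted transitively by $J$, so $N$ has no fixed point on any of them. Suppose that $X_1$ and $X_2$ both have nontrivial linear action on one homogeneous component. By $(\dagger)$, $X_2\times\dots\times X_r$ fixes a point there. This point is unique, so $N$ fixes it, a contradiction.

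Hence $W=W_1\oplus\dots\oplus W_r$ with $W_i=[W,X_i]$, and $J$ acts in product action. Its component $\mathbf N_J(X_1)$ is transitive on $W_1$. By $(\dagger)$, the normal subgroup $\mathbf C_J(X_1)$ of $\mathbf N_J(X_1)$ fixes a point of $W_1$, so it acts trivially. Writing $X=X_1$ and $|\Aut(X)|_p=p^c$, we conclude that $\dim W_1\leqslant c$. Also the $X$-orbits on $W_1$ have a common length $p^b>1$.

Guralnick~\cite{Gur} lists the simple groups with a subgroup of prime power index $p^b$. They are the following, and in each case $\dim W_1>c$, a contradiction.
\begin{itemize}
\item $X=\mathrm A_{p^b}$. Here $c=(p^b-1)/(p-1)$. Either $c=1$, or $p^b\geqslant9$ and $\dim W_1\geqslant p^b-2>c$ by~\cite[Proposition~5.3.7]{KL}.
\item $X=\PSL_n(q)$ with $(q^n-1)/(q-1)=p^b$, where $q$ is now coprime to $p$. Here $X$ has an element of order $p^b$, so $\dim W_1>p^{b-1}\geqslant b$. By Zsigmondy's theorem $c=b$, except for $\PSL_2(8)$, where $c=3=p^{b-1}$.
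\item $X=\PSL_2(11)$, $\mathrm M_{11}$ or $\mathrm M_{23}$, with $p^b=11$, $11$ or $23$. Here $c=1$.
\item $X=\mathrm{PSU}_4(2)$ with $p^b=27$. Here $c=4$, while the subgroup $2^4{:}\mathrm A_5$ forces $\dim W_1\geqslant5$.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{prop:hol}
Every transitive subgroup $J$ of the holomorph of a finite abelian group $C$ has a solvable transitive subgroup.
\end{proposition}

\begin{proof}
Fix a chief series of $J$. There is a solvable subgroup $J^*$ of odd index that covers all abelian factors of the series. To see this, let $N$ be the least nontrivial term, and choose such a subgroup $J_1/N$ of $J/N$ by induction. If $N$ is abelian, take $J^*=J_1$. Otherwise take the normalizer in $J_1$ of a Sylow $2$-subgroup of $N$, and apply the Frattini argument and the odd order theorem.

Write $C=C_2\times C_{2'}$. As $J^*$ has odd index, it is transitive on $C_2$. Since the two degrees are coprime, it suffices to show that $J^*$ is transitive on $C_{2'}$. Let $J_0$ be the stabilizer of $0$ in that action, and let $\mu(X)$ denote the product of the orders of the nonabelian composition factors of a group $X$.

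Take a maximal subgroup $C'$ of $C_{2'}$ among the proper subgroups invariant under the linear part of $J$. By Lemma~\ref{lem:aff}, $J$ induces all translations on $C_{2'}/C'$. So the stabilizer of $C'$, which acts affinely and transitively on $C'$, has the same value of $\mu$ as $J$. By induction $\mu(J_0)=\mu(J)$. This forces $J_0$ to cover every nonabelian factor of the chief series. Each factor is now covered by $J^*$ or by $J_0$, and induction along the series gives $J=J^*J_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prim}]
The group $\Alt(\Delta)$ has a solvable transitive subgroup: a cyclic one if $|\Delta|$ is odd, and the even part of $\mathrm C_2\wr\mathrm C_{|\Delta|/2}$ otherwise. So in case~(a) the socle $N^r$ already has one. Assume that $N\neq\Alt(\Delta)$.

Suppose that $G$ has a solvable transitive subgroup, and let $H\leqslant G_0$ be one of its components. Then $H$ is solvable and transitive. It suffices to show that $(N,\Delta)$ is in Table~\ref{tab:prim} and that $H$ lies in a conjugate of $Y$. If $G_0$ is almost simple, this follows from Propositions~\ref{prop:red} and~\ref{prop:alt}, since a point stabilizer is maximal.

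If $G_0$ has diagonal type, then by~\cite[Theorem~1.3(c)]{F} we have $N=X^2$ with $X=\PSL_2(q)$, and $H\cap N\leqslant B_1\times B_2$ up to conjugacy. Suppose that $H$ interchanges the two factors. Then both projections of $H\cap N$ have order dividing $\gcd(|B_1|,|B_2|)\leqslant2$. This gives $|H|\leqslant8|\mathrm{Out}(X)|<|X|$, contrary to transitivity. So $H$ has projections $H_1,H_2\leqslant\Aut(X)$, and transitivity gives $H_1X=H_2X=H_1H_2$. By Proposition~\ref{prop:red}, one projection normalizes a conjugate of $B_1$ and the other normalizes a conjugate of $B_2$, as required.

Conversely, suppose that~(b) holds. After conjugating $G$, the group $J=G\cap(Y\wr\Sy_r)$ is transitive. In every row $Y$ is solvable. It has a normal subgroup $Y_0\leqslant N$ whose orbits form a set $\Sigma$ on which $Y$ acts inside the holomorph of a cyclic group. In row~1, take the image of $R(L\cap\la a\ra)$. As $R$ is transitive on $\Lambda_1$, the set $\Sigma$ is a quotient of $E^\times$. In rows~2--4, take $\{x\mapsto c^2x+b\}$, $B_2$ and $B_1\times B_2$ respectively; each has at most two orbits.

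If $|\Sigma|=1$, then $Y_0^r$ is solvable and transitive. Otherwise $J$ acts transitively on $\Sigma^r$ inside the holomorph of an abelian group, and the kernel lies between $Y_0^r$ and $Y^r$. The preimage in $J$ of the subgroup given by Proposition~\ref{prop:hol} is solvable and transitive on $\Delta^r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:small}]
We may ignore finitely many socles, including those with $p^e=64$. The socle is transitive, so Proposition~\ref{prop:red} gives $G\leqslant\Gamma/Z$. In type $\tL$, including the interchanged case for $\PSL_2(q)$, the order of $H$ is polynomially bounded in $\nu$. Otherwise $H$ is the image of a group $U_I{:}S$ in rows~2--5 of Table~\ref{tab:main}.

The row and the group $D$ depend on $I$ only through $d$ and whether $0\in I$. Let $\pi(n)$ be the set of prime divisors of $n$. For each $r\in\pi(n)$, choose $i\in I$ with $\gcd(i,n)_r=d_r$, and add $0$ if $0\in I$. The resulting subset of $I$ gives another transitive subgroup, so minimality yields $|I|\leqslant|\pi(n)|+1$. Therefore
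\[
|H|\leqslant q^{n(|\pi(n)|+3)},\qquad\nu\geqslant|\Lambda|/|Z|\geqslant q^{2n-3}.
\]
The upper bound follows from $n=O(\ln\nu)$ and the classical estimate $|\pi(n)|\leqslant(1+o(1))\ln n/\ln\ln n$.

For sharpness, let $m$ be the product of the first $r$ odd primes. Take $G=\Omega_{2m}^+(2)$ acting on $\Lambda$, and take $H=U_I{:}\la a\ra$ with $I=\{m/l\mid l\in\pi(m)\}$. Then $d=1$, and no proper subset of $I$ has $d=1$. By Theorem~\ref{thm:triple}, $H$ is minimally transitive. Finally,
\[
\nu=2^{m-1}(2^m-1),\qquad|H|=2^{mr}(2^m-1),\qquad r\sim\frac{\ln m}{\ln\ln m}.\qedhere
\]
\end{proof}

\end{document}
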